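\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{out}{Outline}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\Sq}{\mathrm{Sq}}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\trf}{trf}

\begin{document}
\title{The diagonal obstruction of a Poincar\'e complex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that the diagonal of a finite Poincar\'e complex of even dimension always admits a Poincar\'e embedding, and that this fails in every odd dimension $d\ge3$. This settles a conjecture of Klein and Naef. We also prove that Klein's diagonal obstruction is complete in dimension three, the one remaining case, and we compute it whenever the fundamental group is finite.
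\end{abstract}
\maketitle

\section{Introduction}

The square of a closed smooth $d$-manifold is the union of a disk bundle over the diagonal and a complementary manifold with boundary. For a Poincar\'e duality space $M$ of dimension $d$, the counterpart of this decomposition is a \emph{Poincar\'e embedding of the diagonal}: a homotopy equivalence
$$
M\times M\;\simeq\; D(\xi)\cup_{S(\xi)}C
$$
extending the diagonal map, where $\xi$ is a $(d-1)$-spherical fibration over $M$ and the two pieces are Poincar\'e pairs. We ask whether one always exists. Poincar\'e spaces of dimension at most two have the homotopy type of manifolds \cite{Wall,EL}, so we assume $d\ge3$.

Klein \cite{K} defined an obstruction $\mu_M$ and proved it complete for $d\ge4$. He suspected that it could be non-zero. Klein and Naef \cite{KN} later related it to the reduced Reidemeister characteristic $\tilde r(M)$. This is the Hattori--Stallings trace of the finiteness obstruction of $M$, with the coefficient of the identity deleted. They showed that an embedding forces $\tilde r(M)=0$. That condition holds if $M$ is finite, or if $\pi=\pi_1(M)$ satisfies the Bass trace conjecture. They conjectured that in either case an embedding exists for $d\ge4$ \cite[Conj.~F]{KN}. They proved this when all elements of $\pi$ have odd order, and for certain abelian groups when $d$ is even.

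To state our results, we recall where $\mu_M$ lives. Let $w\colon\pi\to\{\pm1\}$ be the orientation character. The free abelian group on the non-trivial conjugacy classes of $\pi$ has the involution
\begin{equation}\label{inv}
g\mapsto(-1)^dw(g)g^{-1},
\end{equation}
and $\mu_M$ lies in the group $\tilde Q_d(\pi)$ of coinvariants. (See Remark \ref{sign} for the factor $w(g)$.) Write $[g]$ for the set of conjugates of $g$ and $g^{-1}$, and call $g$ \emph{real} if it is conjugate to $g^{-1}$. Then $\tilde Q_d(\pi)$ has one cyclic summand for each $[g]\ne[1]$. The summand has order two if $g$ is real and $(-1)^dw(g)=-1$. It is infinite otherwise.

\begin{bigthm}\label{A}
{\rm (a)} If $d$ is even and $\tilde r(M)=0$, for instance if $M$ is finite, then the diagonal of $M$ admits a Poincar\'e embedding.

{\rm (b)} For every odd $d\ge3$ there is a finite Poincar\'e complex of dimension $d$, with finite fundamental group, whose diagonal admits no Poincar\'e embedding. If $d\equiv3\bmod4$, it can be taken orientable, with fundamental group the symmetric group $\Sigma_3$.
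\end{bigthm}

\begin{bigthm}\label{B}
Let $M$ be a Poincar\'e duality space of dimension $d\ge3$.

{\rm (a)} The diagonal of $M$ admits a Poincar\'e embedding if and only if $\mu_M=0$.

{\rm (b)} If $\tilde r(M)=0$, then $2\mu_M=0$. Moreover, the classes occurring in $\mu_M$ are real and are permuted by $[g]\mapsto[g^2]$. In particular, each such $g$ is conjugate to $g^{2^k}$ for some $k\ge1$.
\end{bigthm}

\begin{bigthm}\label{C}
Assume that $\pi$ is finite and $d=2q+1\ge3$. Only classes of real elements $g\neq1$ of odd order can occur in $\mu_M$. The coefficient of such a class is
$$
\sum_{i=0}^q\trace\big(g\mid H^i(\tilde M/S;\F_2)\big)\;\in\;\F_2,
$$
where $S$ is a Sylow $2$-subgroup of the centralizer of $g$. If $M$ is orientable and $d\equiv1\bmod4$, then $\mu_M=0$.
\end{bigthm}

{\flushleft\it Remarks:}

{\flushleft (1).} Theorem \ref{A} disproves the Klein--Naef conjecture in each odd dimension and proves it in each even one. For orientable $M$, part (a) already follows formally from \cite[Th.~B]{KN}, because $\tilde Q_d(\pi)$ is then torsion free. A recent preprint \cite{OAI} proves the integral Bass conjecture for all groups. Granting it, the hypothesis $\tilde r(M)=0$ can be dropped throughout. Our proofs do not use that preprint.
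\medskip

{\flushleft (2).} By Theorem \ref{B}, the diagonal of a finite Poincar\'e complex embeds, in any dimension, if no $g\ne1$ in $\pi$ is conjugate both to $g^{-1}$ and to some $g^{2^k}$ with $k\ge1$. This covers all residually nilpotent groups and all torsion free hyperbolic groups.
\medskip

{\flushleft (3).} For manifolds the sums in Theorem \ref{C} must vanish. For free dihedral actions this vanishing is due to Montgomery--Yang and Nakaoka; see \cite[Th.~1]{Nak2}. When $\tilde M\simeq S^d$, the class $\mu_M$ turns out to consist of the obstructions of Milnor \cite{Milnor} and Lee \cite{Lee} to free actions on spheres (Corollary \ref{swan}).
\medskip

{\flushleft (4).} The new case of Theorem \ref{B}(a) is $d=3$. It comes from an embedding theorem for maps $P^p\to N^n$ in the full metastable range $3p+3\le2n$ (Theorem \ref{embed}). The results of \cite{Kc,Kr} require $3p+4\le2n$. For $N$ a sphere, metastable results of this kind go back to Williams; see \cite{Richter}.
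\medskip

{\flushleft (5).} We leave two questions about infinite groups open. Can an element of infinite order occur in $\mu_M$? Is there an orientable counterexample with $d\equiv1\bmod4$?
\medskip

The obstruction $\mu_M$ counts double points of the diagonal, so it is built from the symmetry that exchanges two sheets. We bring in a second symmetry, which exchanges the factors of $M\times M$. It gives a second invariant $\nu_M$, a version with local coefficients of Nakaoka's equivariant Lefschetz number \cite{Nak1}. We compare the two invariants in two ways. One comparison shows that they agree modulo two. The other shows that they differ by the substitution $g\mapsto g^2$. The resulting invariance under squaring is analogous to the Frobenius invariance of the Hattori--Stallings trace \cite{Linnell}.

\begin{out}
\S2 fixes conventions and recalls the definition of $\mu_M$. In \S3 we express $\mu_M$ modulo two by a cohomology operation. \S4 defines $\nu_M$ and makes the two comparisons. In \S5 we compute $\nu_M$ for finite fundamental groups. \S6 contains the embedding theorem. Theorems \ref{A}, \ref{B} and \ref{C} are proved in \S7.
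\end{out}

\section{Preliminaries}

\subsection*{Spaces}
Poincar\'e spaces are closed, connected and finitely dominated. A \emph{Poincar\'e embedding} of $f\colon P^p\to N^n$ with normal datum $\xi$ is a homotopy pushout decomposition $N\simeq P\cup_{S(\xi)}C$ extending $f$. Here $S(\xi)\to P$ is an $(n-p-1)$-spherical fibration, and the images of $[N]$ are required to make $(P,S(\xi))$ and $(C,S(\xi))$ Poincar\'e pairs. We suppress mapping cylinders.

By \cite[Th.~2.2]{Wall} we may take $M$ to be a $d$-dimensional simplicial complex, possibly infinite. Until \S6 we put $N=M\times M$. Homology and cohomology have coefficients in $\F=\F_2$ unless others are shown.

A covering $E\to X$, not necessarily connected, defines a local system $\F[E]$ whose stalks have the fibers as bases. Thus $H_*(X;\F[E])=H_*(E)$. Let
$$
\Pi=(\tilde M\times\tilde M)/\pi\;\to\;N
$$
be the covering whose fiber at $(x,y)$ is the set of homotopy classes of paths from $x$ to $y$. Constant paths give a lift $j\colon M\to\Pi$ of the diagonal $\Delta$.

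\subsection*{Equivariant homology}
Let a finite group $G$ act on $X$ and on a local system $L$. We write $H^*_G(X;L)$ for Borel cohomology, and define $H^G_i(X;L)$ to be the hypercohomology group $H^{-i}(G;C_*(X;L))$. These groups have the usual cup and cap products. If $X$ is a Poincar\'e space, then $[X]$ has a unique equivariant lift, since it lies in the top homology group. Cap product with the lift is an isomorphism, by comparison of the hypercohomology spectral sequences.

We call $a\in H^*_G(X;\F[E])$ \emph{dual} to an equivariant map $P\to E$ from a Poincar\'e space if $a\cap[X]$ is the image of $[P]$. In that case naturality of cap products gives the \emph{projection formula}: for $b\in H_G^*(X;\F[E'])$, the class $(b\cup a)\cap[X]$ is the image of $b|_P\cap[P]$ under $P\times_XE'\to E\times_XE'$.

The hypercohomology of a bounded complex of free $\F G$-modules is computed by its invariant subcomplex. We use the following standard consequences, writing $H^*(\Z_2;\F)=\F[t]$.
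\begin{itemize}
\item If $G$ acts freely on a finite dimensional complex $Y$, then $H_*^G(Y)=H_*(Y/G)$, naturally in $Y$. For $G=\Z_2$ this is annihilated by a power of $t$.
\item If $\Z_2$ acts trivially on $X$ and freely on a covering $E\to X$, then
\begin{equation}\label{free}
H^*_{\Z_2}(X;\F[E])\;\cong\;H^*(X;\F[E/\Z_2]).
\end{equation}
The isomorphism comes from the inclusion of the invariants $\F[E/\Z_2]\subset\F[E]$. For finite dimensional $X$ these groups are annihilated by a power of $t$, and the isomorphism is compatible with the preceding one under cap product with classes in $H_*(X)$.
\item (Localization.) Let $\Z_2$ exchange the factors of $N$. Then
$\Delta_*\colon H_*^{\Z_2}(M;\Delta^*L)\to H_*^{\Z_2}(N;L)$
becomes an isomorphism when $t$ is inverted.
\end{itemize}

The shuffle map $C_*X\otimes C_*X'\to C_*(X\times X')$ is a symmetric quasi-isomorphism which respects the Alexander--Whitney coproducts. We may therefore compute on products using tensor products of chains. For $a\in H^i(X;L)$, the invariant cocycle $a\otimes a$ defines Steenrod's external square \cite[Ch.~VII]{SE}
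$$
\cP a\in H^{2i}_{\Z_2}(X\times X;L\boxtimes L).
$$

\subsection*{The obstruction}
We recall the construction of \cite[\S\S3--6]{K}. Choose a $(d-1)$-spherical fibration $\xi$ representing the Spivak tangent fibration of $M$. One exists because $BG_d\to BG$ is $d$-connected. Let $\hat M\to M$ be the pullback of $\tilde N\to N$ along $\Delta$. The Thom space $V=\hat M^\xi$ is a wedge of $(d-1)$-connected spaces $V_\alpha$, indexed by the fiber $(\pi\times\pi)/\pi$ of $\Pi$.

The diagonal has a $(\pi\times\pi)$-equivariant stable collapse $c$ from $\tilde N_+$ to $V$. Its equivariant Hopf invariant is a class
$$
\tilde H(c)\in\{\tilde N_+,D_2V\}_{\pi\times\pi}\cong H^{2d}(N;H_{2d}(D_2V;\Z))\cong Q_d\oplus\tilde Q_d(\pi).
$$
Here $D_2V=(V\wedge V)_{h\Z_2}$. The cyclic group $Q_d$ comes from the summands $V_\alpha\wedge V_\alpha$, and has order two for $d$ odd. By definition, the transfer of $\tilde H(c)$ is the $\Z_2$-equivariant stable map
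\begin{equation}\label{hopf}
(c\wedge c)\circ\Delta_{\tilde N_+}-\Delta_V\circ c .
\end{equation}
The class $\mu_M$ is the component of $\tilde H(c)$ in $\tilde Q_d(\pi)$.

\begin{rem}\label{sign}
The involution \eqref{inv} is the one induced by exchanging the factors of $V\wedge V$. Indeed, let $v$ generate $H_d(V_1;\Z)$. Then $g$ is represented by $v\otimes(1,g)v$. The exchange sends this to $(-1)^d(1,g)\big(v\otimes(1,g^{-1})v\big)$, and $(1,g)$ acts on the orientation sheaf of $N$ by $w(g)$. The factor $w(g)$ is not displayed in \cite{K,KN}. Both papers work with the exchange involution, and we quote their results in that sense.
\end{rem}

\begin{thm}\label{known}
{\rm (a) (Klein \cite{K}.)} If the diagonal embeds, then $\mu_M=0$. The converse holds for $d\ge4$.

{\rm (b) (Klein--Naef \cite[Th.~B]{KN}.)} The symmetrization $x\mapsto x+\bar x$ sends $\mu_M$ to $\tilde r(M)$.
\end{thm}

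Symmetrization is injective on the sum of the infinite cyclic summands of $\tilde Q_d(\pi)$. So if $\tilde r(M)=0$, then $\mu_M$ lies in the sum of the summands of order two. It is then determined by its reduction modulo two, which we denote by
$$
m_M\in\tilde Q_d(\pi)\otimes\F=\F[\cC],\qquad \cC=\{[g]:g\ne1\}.
$$

\section{The divided square}

For a covering $E\to X$, let $E^{(2)}\to X$ be the covering formed by the two-element subsets of the fibers. Given $a\in H^i(X;\F[E])$, restrict $\cP a$ to the diagonal of $X$. Then project the coefficients $\F[E\times_XE]$ onto the span of the pairs of distinct points. These pairs are permuted freely, so \eqref{free} gives a class
$$
\gamma(a)\in H^{2i}(X;\F[E^{(2)}]).
$$
The same definition applies to relative classes and, through the Borel construction, to equivariant classes. The operation $\gamma$ is natural in $X$. It also commutes with the inclusion of a subcovering and with the projection onto one.

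The rule $\{\alpha,\beta\}\mapsto[\alpha\beta^{-1}]$ identifies $\pi_0(\Pi^{(2)})$ with $\cC$. Let $u\in H^d(N;\F[\Pi])$ be dual to $j$.

\begin{prop}\label{mu}
$m_M=\gamma(u)\cap[N]$ in $H_0(\Pi^{(2)})=\F[\cC]$.
\end{prop}

\begin{proof}
The Thom classes of the $V_\alpha$ assemble to an equivariant class $\vartheta$ on $V$, with coefficients in the stalk of $\F[\Pi]$. The collapse has degree one, so $c^*\vartheta=u$.

Let $F$ be the vector space on the ordered pairs $\alpha\neq\beta$. The square of $\vartheta$ gives a map to an Eilenberg--Mac\,Lane spectrum
$$
V\wedge V\to\bigvee_{\alpha\ne\beta}V_\alpha\wedge V_\beta\to\Sigma^{2d}HF,
$$
which is equivariant for $\pi\times\pi\times\Z_2$ in the Borel sense. Compose \eqref{hopf} with this map. The second term dies, because $\Delta_V$ lands in $\bigvee V_\alpha\wedge V_\alpha$. The first term becomes the class which defines $\gamma(u)$.

On passing to homotopy fixed points, the transfer becomes the norm map. Since $F$ is free over $\Z_2$, the norm $(HF)_{h\Z_2}\to(HF)^{h\Z_2}$ is the equivalence given by $F_{\Z_2}\cong F^{\Z_2}$. Hence $\gamma(u)$ is the image of $\tilde H(c)$ under the coefficient map $H_{2d}(D_2V;\Z)\to F_{\Z_2}$. After Poincar\'e duality, that map discards $Q_d$ and reduces $\tilde Q_d(\pi)$ modulo two.
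\end{proof}

We need one calculation of $\gamma$. Let $X$ be a complex of dimension at most $d$ with trivial $\Z_2$-action. Let $Z\to X$ be a covering with a free fiberwise involution. The orbit space $\bar Z$ is a subcovering of $Z^{(2)}$, on which $\Z_2$ acts trivially.

\begin{lem}\label{sq0}
Let $y\in H^d_{\Z_2}(X;\F[Z])$ correspond under \eqref{free} to $\bar y\in H^d(X;\F[\bar Z])$. Then the component of $\gamma(y)$ in
$H^*_{\Z_2}(X;\F[\bar Z])=H^*(X;\F[\bar Z])[t]$ is $t^d\bar y$.
\end{lem}

\begin{proof}
The class $\bar y$, and hence $y$, lifts to the pair $(X,X^{d-1})$. The cohomology of this pair is a product over the $d$-cells. By naturality we may replace the pair by $(D^d,S^{d-1})$, and $Z$ by a trivial covering with two sheets $z,z'$. The only non-zero class is then $y=\iota\otimes(z+z')$, where $\iota$ generates $H^d(D^d,S^{d-1})$.

Let $s$ be the degree one generator for the copy of $\Z_2$ used in $\cP$. Since $\Sq^0=1$, the restriction of $\cP y$ to the diagonal is $s^d\iota\otimes(z+z')^{\otimes2}$. Its projection to the pairs of distinct points is $s^d\iota\otimes(z\otimes z'+z'\otimes z)$. The span of $z\otimes z'$ and $z'\otimes z$ is induced from the diagonal subgroup of $\Z_2\times\Z_2$. Therefore $s$ and $t$ act in the same way on cohomology with these coefficients, and $\gamma(y)=t^d\iota$.
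\end{proof}

\section{The equivariant diagonal class}

Let $\Z_2$ act on $N$ by exchanging the factors, and on $\Pi$ by reversing paths. Let
$$
U\in H^d_{\Z_2}(N;\F[\Pi])
$$
be dual to $j$. Its underlying class is $u$.

The fibers of $\Delta^*\Pi$ are the fundamental groups of $M$, and $\Z_2$ acts on them by inversion. Write
$$
\Delta^*\Pi=M\amalg I\amalg Z,
$$
where the three parts consist of the identity elements, the elements of order two, and the remaining elements. Let $e\in H^*(M)[t]$ and $y$ be the components of $\Delta^*U$ belonging to $M$ and $Z$. The action on $Z$ is free, so we may define
$$
\nu_M=\bar y\cap[M]\;\in\;H_0(\bar Z)\subset\F[\cC].
$$
It involves only classes $[g]$ with $g^2\ne1$. We write $\nu_M[g]$ and $m_M[g]$ for coefficients.

\subsection*{Squaring}

\begin{lem}\label{loc}
The $I$-component of $\Delta^*U$ is zero. The class $e$ is a unit of $H^*(M)[t^{\pm1}]$, congruent to $t^d$ modulo $H^{>0}(M)$. For $\theta\in H^{2d}_{\Z_2}(N)$ we have
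$$
\langle\theta,[N]\rangle=\langle e^{-1}\Delta^*\theta,[M]\rangle .
$$
\end{lem}

\begin{proof}
Invert $t$. By localization and duality, $[N]=\Delta_*(f\cap[M])$ for some $f\in H^*(M)[t^{\pm1}]$. Capping with $U$ gives
$$
j_*[M]=\Delta_*\big((f\cdot\Delta^*U)\cap[M]\big).
$$
By localization with coefficients in $\F[\Pi]$, the class $f\cdot\Delta^*U$ has $M$-component $1$ and $I$-component $0$. Thus $f=e^{-1}$, which gives the formula. The congruence holds because $e$ is a unit of degree $d$. Finally, $H^*(M;\F[I])[t]$ has no $t$-torsion, so the $I$-component of $\Delta^*U$ vanishes before $t$ is inverted.
\end{proof}

\begin{prop}\label{square}
$m_M=\sum_{[h]}\nu_M[h]\cdot[h^2]$.
\end{prop}

\begin{proof}
Fix $[g]\in\cC$. Let $\epsilon\colon\F[\Pi^{(2)}]\to\F$ send $\{\alpha,\beta\}$ to $1$ if $[\alpha\beta^{-1}]=[g]$, and to $0$ otherwise. It is invariant under path reversal. Put $\theta=\epsilon\gamma(U)\in H^{2d}_{\Z_2}(N)$. By \ref{mu}, $m_M[g]=\langle\theta,[N]\rangle$.

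To compute $\Delta^*\theta=\epsilon\gamma(\Delta^*U)$, split $\Delta^*\Pi^{(2)}$ into three subcoverings.
\begin{itemize}
\item The subsets which are moved by inversion. Cohomology with these coefficients is $t$-torsion, so $\epsilon$ maps it to zero in $H^*(M)[t]$.
\item The subsets of $M\amalg I$. By \ref{loc}, the projection of $\Delta^*U$ to $M\amalg I$ comes from the one-sheeted covering $M$. Its divided square is therefore zero.
\item The subsets $\{h,h^{-1}\}$ with $h\in Z$. By \ref{sq0}, these contribute $t^d\epsilon(\bar y)$.
\end{itemize}
Thus $\Delta^*\theta=t^d\epsilon(\bar y)$. Since $\epsilon(\bar y)$ lies in the top cohomology of $M$, Lemma \ref{loc} gives $m_M[g]=\langle\epsilon(\bar y),[M]\rangle$. Now $\epsilon\{h,h^{-1}\}=1$ exactly when $[h^2]=[g]$, and the result follows.
\end{proof}

\subsection*{Triangles}
The second comparison takes place on $X=M\times N$, where $\Z_2$ acts on the factor $N$. Let $E\to X$ be the covering whose fiber at $(x;y,y')$ consists of the pairs of path classes $\alpha\colon x\to y$ and $\beta\colon x\to y'$. Let
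$$
W\in H^{2d}_{\Z_2}(X;\F[E])
$$
be the pullback of $\cP u$ along $(x;y,y')\mapsto((x,y),(x,y'))$.

\begin{lem}\label{small}
$W$ is dual to the map $M\to E$ given by constant paths.
\end{lem}

\begin{proof}
Let $(B,\rho,G)$ be either $(M,\pi,1)$ or $(N,\pi\times\pi,\Z_2)$. In the second case we use the invariant fundamental cycle $[M]\otimes[M]$. For a $G$-map $A\to B$, let $\tilde A$ be the pullback of the universal cover $\tilde B$. Then $E_A=(\tilde A\times\tilde B)/\rho$ is a covering of $A\times B$.

A cochain on $A\times B$ with coefficients in $\F[E_A]$ is a $\rho$-map $C_*\tilde A\to C^*(B;\F[\tilde B])$. Cap product with $[B]$ is a quasi-isomorphism from the target to $C_*\tilde B$. So a class $a\in H_G^{\dim B}(A\times B;\F[E_A])$ determines a morphism
$$
\hat a\colon C_*\tilde A\to C_*\tilde B
$$
in the derived category of $\F[\rho\rtimes G]$, naturally in $A$. Let $\delta\colon C_*A\to C_*\tilde A\otimes_\rho C_*\tilde A$ be the Alexander--Whitney diagonal. The chain formula for the cap product reads
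\begin{equation}\label{cap}
a\cap(z\times[B])=(1\otimes\hat a)\,\delta z\;\in\;H^G_*(E_A),\qquad z\in H_*^G(A).
\end{equation}

First take $A=B=M$ and $a=u$. By the definition of $u$, equation \eqref{cap} says $(1\otimes\hat u)\delta[M]=\delta[M]$. The map
$$
\operatorname{Hom}_\pi(C_*\tilde M,L)\to C_*\tilde M\otimes_\pi L,\qquad\varphi\mapsto(1\otimes\varphi)\delta[M],
$$
is cap product with $[M]$. It is a quasi-isomorphism for every module $L$, and hence for every complex chain equivalent to a bounded one. Taking $L=C_*\tilde M$, we find that $\hat u$ is $\pi$-homotopic to the identity.

Next take $A=B=N$ and $a=\cP u$, with the two middle factors of $M^4$ transposed. Then $\hat a=\hat u\otimes\hat u$. Homotopic chain maps have the same tensor square in the equivariant derived category, so $\hat a$ is the identity.

Finally take $B=N$, and let $A=M$ map to it by $\Delta$. Then $E_A=E$, and $W$ is the restriction of the preceding class. By naturality, $\hat W$ is induced by the map $\tilde A\to\tilde N$. So \eqref{cap} identifies $W\cap[X]$ with the class of the graph of this map, which is the stated map $M\to E$.
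\end{proof}

\begin{prop}\label{reflect}
If $g^2\ne1$, then $m_M[g]=\nu_M[g]$.
\end{prop}

\begin{proof}
The class $1\times U$ on $X$ is dual to $1\times j\colon M\times M\to M\times\Pi$. The covering $E'=E\times_X(M\times\Pi)$ consists of triangles $(\alpha,\beta,\omega)$, with $\omega\colon y\to y'$. Sending a triangle to the loop $\alpha\omega\beta^{-1}$ at $x$ defines an equivariant map $E'\to\Delta^*\Pi$. Let
$$
z\in H_0^{\Z_2}(\Delta^*\Pi)
$$
be the image of $(W\cup(1\times U))\cap[X]$.

By \ref{small} and the projection formula for $W$, we have $z=\Delta^*U\cap[M]$. The component of this class in $H_0^{\Z_2}(Z)=H_0(\bar Z)$ is $\nu_M$.

By the projection formula for $1\times U$, the class $z$ is also the image of
$$
(\cP u)|_N\cap[N]\;\in\;H_0^{\Z_2}(\Pi\times_N\Pi)
$$
under $(\alpha,\beta)\mapsto\alpha\beta^{-1}$. Here $\Z_2$ acts trivially on $N$ and exchanges $\alpha$ and $\beta$. The action is free on the preimage of $Z$, so there we may pass to orbit spaces. The coefficient of $[g]$ in $z$ is therefore its coefficient in $\gamma(u)\cap[N]=m_M$.
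\end{proof}

\begin{cor}\label{frob}
$m_M=\nu_M$, and squaring permutes the classes which occur in this element.
\end{cor}

\begin{proof}
Let $A$ be the finite set of classes occurring in $\nu_M$, and let $A'$ be its image under squaring. By \ref{reflect}, each member of $A$ occurs in $m_M$. By \ref{square}, it lies in $A'$. Thus $A\subset A'$, while $|A'|\le|A|$. So squaring is a bijection of $A$ onto itself, and \ref{square} now reads $m_M=\nu_M$.
\end{proof}

\section{Finite fundamental groups}

\subsection*{Finite coverings}
Let $Y\to X$ be a connected regular covering of $d$-dimensional Poincar\'e spaces, with finite group $G$. Let $G\times\Z_2$ act on $Y\times Y$ by the diagonal action and the exchange. Let
$$
\Theta\in H^d_{G\times\Z_2}(Y\times Y)
$$
be dual to the diagonal. It restricts to the corresponding class for any subgroup of $G$.

Suppose $g\in G$ and $g^2\neq1$. Let $K\subset G\times\Z_2$ be the stabilizer of the graph $\Gamma_g=\{(y,gy)\}$. It projects isomorphically onto the extended centralizer
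$$
C_G^*(g)=\{a\in G:aga^{-1}=g^{\pm1}\}.
$$
An element $a$ acts on $\Gamma_g\cong Y$ as $a$ or as $ag$, according to the sign, so the action is free. For a subgroup $L\subset K$, put
$$
\ell(L)=\langle\Theta|_{\Gamma_g},[\Gamma_g/L]\rangle\in\F .
$$

\begin{lem}\label{cover}
If $L$ has odd index in $K$, then $\ell(L)=\sum\nu_X[h]$, where $[h]$ runs over the classes of $\pi_1(X)$ which map to the class $[g]$ of $G$.
\end{lem}

\begin{proof}
We have $\ell(L)=[K:L]\,\ell(K)$, so we may assume $L=K$. The finite covering $E=(Y\times Y)/G$ of $X\times X$ is a quotient of the path covering of $X$. Shapiro's lemma gives
$$
H^*_{\Z_2}(X\times X;\F[E])=H^*_{\Z_2}(E)=H^*_{G\times\Z_2}(Y\times Y),
$$
compatibly with restriction and with duality. The image of $U$ is dual to the diagonal, so it corresponds to $\Theta$. Over the diagonal of $X$, the part of $E/\Z_2$ which belongs to $[g]$ is $\Gamma_g/K$. The formula now follows from the definition of $\nu_X$.
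\end{proof}

\subsection*{The trace formula}
For the rest of this section, $\pi$ is finite and $d=2q+1$. Fix a real element $g$ of odd order $n>1$ and a Sylow $2$-subgroup $S$ of its centralizer. Choose a Sylow $2$-subgroup $S'$ of $C_\pi^*(g)$ containing $S$. Then $[S':S]=2$. Set
$$
H=\langle g\rangle S',\qquad X=\tilde M/H,\qquad Y=\tilde M/S .
$$
The covering $Y\to X$ is regular. Its group $G=H/S$ is dihedral of order $2n$, generated by $g$ and an involution $a$.

\begin{thm}\label{trace}
$\nu_M[g]=\sum_{i\le q}\trace(g\mid H^i(Y))$.
\end{thm}

\begin{proof}
The group $H=C^*_H(g)$ has odd index in $C^*_\pi(g)$. Applying \ref{cover} to $\tilde M\to M$ and to $\tilde M\to X$, we get $\nu_M[g]=\nu_X[g]$.

By \ref{frob}, only elements of odd order occur in $\nu_X$. These lie in $\langle g\rangle$, which injects into $G$. Applying \ref{cover} to $Y\to X$, we get $\nu_X[g]=\ell(L)$. Here $L$ is generated by the involution $T(y,y')=(ay',ay)$.

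We evaluate $\ell(L)$ as Nakaoka does for manifolds. The involution $T$ is free on the diagonal, so the dual class $\Theta\in H^d_L(Y\times Y)$ is $t$-torsion. Also, $T$ is conjugate to the exchange by means of $1\times a$. Hence $C^*(Y\times Y)$ is equivariantly quasi-isomorphic to $H^*(Y)\otimes H^*(Y)$, which is a sum of free and trivial $\F L$-modules. It follows that a $t$-torsion class is determined by its underlying class.

The underlying class of $\Theta$ is $\sum b\times b^\vee$, where $b$ runs over a homogeneous basis of $H^*(Y)$ and $b^\vee$ is the dual basis. It is $T$-invariant, and $T$ interchanges the bidegrees $(i,d-i)$ and $(d-i,i)$. So it equals $z+T^*z$, where $z=\sum_{|b|\le q}b\times b^\vee$. The transfer $\trf(z)$ is annihilated by $t$ and has the same underlying class. Therefore $\Theta=\trf(z)$, and
$$
\ell(L)=\langle z,[\Gamma_g]\rangle=\sum_{|b|\le q}\langle b\cup g^*b^\vee,[Y]\rangle .
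$$
This is the trace of $g^{-1}$ on $H^{\le q}(Y)$, and $g^{-1}$ is conjugate to $g$.
\end{proof}

The proof of the next result adapts the comparison of semicharacteristics in \cite{LMP}.

\begin{prop}\label{orient}
If $M$ is orientable and $q$ is even, then $\nu_M[g]=0$.
\end{prop}

\begin{proof}
Let $R$ be the ring of integers of the $n$-th cyclotomic field. For an $n$-th root of unity $\zeta$, let $V_\zeta=R^2$, where $g$ acts by $\operatorname{diag}(\zeta,\zeta^{-1})$ and $a$ exchanges the coordinates. This is a local system on $X$ carrying the unimodular symmetric form $x_1y_2+x_2y_1$. For a prime ideal $\mathfrak p$ of $R$, possibly zero, with residue field $k$, put
$$
s_{\mathfrak p}(\zeta)=\sum_{i\le q}\dim_kH^i(X;V_\zeta\otimes k)\pmod 2 .
$$

{\flushleft\it Assertion.} $s_{\mathfrak p}(\zeta)=s_0(\zeta)$ for all $\mathfrak p$.
\medskip

By universal coefficients, the difference is the number of cyclic summands in the $\mathfrak p$-primary torsion $A$ of $H^{q+1}(X;V_\zeta)$. Since $X$ is orientable and $q$ is even, $A$ has a non-singular skew-symmetric linking form $\lambda$. Let $\varpi$ be a uniformizer at $\mathfrak p$. As $n$ is odd, we may take $\varpi=2$ when $\mathfrak p\mid2$. The number of summands $R/\mathfrak p^r$ is the dimension of
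$$
A[\varpi^r]\big/\big(A[\varpi^{r-1}]+\varpi A[\varpi^{r+1}]\big),
$$
and $\varpi^{r-1}\lambda$ induces a non-singular form on this vector space. Since $2\lambda(x,x)=0$, the form is alternating if $\mathfrak p\nmid2$ or $r\ge2$. In these cases the dimension is even.

There remains the case $\mathfrak p\mid2$, $r=1$. The number of summands is then the rank of the Bockstein on $H^q(X;V_\zeta\otimes k)$. By Shapiro's lemma, this is the rank of $\Sq^1\otimes k$ on an eigenspace of $g$ in $H^q(Y)\otimes k$. Consider the form
$$
B(x,x')=\langle a^*x\cup\Sq^1x',[Y]\rangle
$$
on $H^q(Y)$. Its right radical is $\ker\Sq^1$. Moreover $g$ is self-adjoint, so the eigenspaces of $g$ are orthogonal. It therefore suffices to show that $B$ is alternating.

As $q$ is even, the tensor square of an integral cochain lifting $x$ is invariant. Taking its coboundary gives $\Sq^1\cP x=\trf(x\times\Sq^1x)$. Pull back along the equivariant map $y\mapsto(ay,y)$ and evaluate on $Y/a$. We obtain $B(x,x)=\langle\Sq^1v,[Y/a]\rangle$, where $v$ is the pullback of $\cP x$. This vanishes because $Y/a$ is orientable. The assertion is proved.
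\medskip

If $\zeta/\zeta'$ has order a power of a prime $p$, then $\zeta\equiv\zeta'$ modulo any prime above $p$. The assertion then gives $s_0(\zeta)=s_0(\zeta')$. Hence all the $s_{\mathfrak p}(\zeta)$ have a common value $s$. Take $\mathfrak p\mid2$ and decompose $H^{\le q}(Y)\otimes k$ into eigenspaces. The trace in \ref{trace} becomes $s\sum_\zeta\zeta=0$.
\end{proof}

\section{Compression}

In this section $f\colon P\to N$ is any map of Poincar\'e spaces, of dimensions $p$ and $n$, and $r=n-p$. All pushouts, pullbacks and fibers are homotopy ones. Let $S=S(\xi)\to P$ be an $(r-1)$-spherical fibration representing $f^*\tau_N-\tau_P$. Consider the fiberwise Thom space
$$
T=P\cup_SN\to N .
$$
Its fibers $T_x$ are based and $(r-1)$-connected. Let $\cL$ be the orientation sheaf of $N$. A section of $T\to N$, stable or not, carries $[N]$ to an element of $H_n(T,N;\cL)=H_n(P,S;f^*\cL)\cong\Z$. We call this element its \emph{degree}.

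\begin{thm}\label{embed}
Assume $r\ge3$ and $3p+3\le2n$. If $T\to N$ has a section $c$ of degree one, then $f$ admits a Poincar\'e embedding with normal datum $\xi$.
\end{thm}

We use Poincar\'e duality for parametrized spectra \cite{Kd}. It says that the spectrum of sections $\Gamma(N;E)$ of a spectrum $E$ over $N$ is naturally equivalent to the homology of $N$ with coefficients in $S^{-\tau_N}\wedge E$. Applied to both $N$ and $P$, it gives an equivalence
\begin{equation}\label{umkehr}
\Gamma(N;f_!(S^\xi\wedge E))\;\simeq\;\Gamma(P;E),
\end{equation}
natural in spectra $E$ over $P$. Here $f_!$ is left adjoint to $f^*$.

When $E$ is the constant sphere spectrum $\mathbb S$, the left side consists of the stable sections of $T$. So $c$ corresponds to a self-map $\upsilon$ of $\mathbb S$ over $P$. The degree homomorphism factors through the group $H^0(P;\Z)=\Z$ obtained by taking $E=H\Z$. Hence $\upsilon$ has degree $\pm1$ on fibers, and is an equivalence.

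\begin{proof}[Proof of Theorem \ref{embed}]
Put $m_i=(i+1)(r-2)$. We construct a tower $\cdots\to K_1\to K_0=N$ of spaces under $S$, with the following properties.
\begin{itemize}
\item The map $K_{i+1}\to K_i$ has $m_i$-connected fibers.
\item The map $Y_i=P\cup_SK_i\to N$ has $(m_i+1)$-connected fibers.
\item The map $Y_i\to N$ has a section $s_i$ whose composite with $Y_i\to Y_0=T$ is $c$.
\end{itemize}
Start with $s_0=c$, and suppose that $K_i$ and $s_i$ are given.

\emph{Step 1: the next space.} The fibers of $s_i\colon N\to Y_i$ are loop spaces of fibers of $Y_i\to N$, so they are $m_i$-connected. Pull back the pushout $Y_i=P\cup_SK_i$ along $s_i$. Pullback preserves homotopy pushouts \cite{Mather}, so we get a decomposition over $N$
$$
N\;\simeq\;P'\cup_{S'}K_{i+1},\qquad S'=S\times_PP' .
$$
The maps $P'\to P$ and $K_{i+1}\to K_i$ have $m_i$-connected fibers. Write $F$ for $P'$ regarded as a fibration over $P$.

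\emph{Step 2: the map from $S$.} The decomposition gives a section
$$
N\;\simeq\;P'\cup_{S'}K_{i+1}\to P'\cup_{S'}N=f_!(S^\xi\wedge F_+)
$$
which lifts $c$. By \eqref{umkehr} it corresponds to a map $\theta\colon\mathbb S\to\Sigma^\infty F_+$ over $P$, whose composite with the projection to $\mathbb S$ is $\upsilon$. So $\theta\upsilon^{-1}$ is represented by a section of $Q_1F$, the fiberwise fiber of $Q(F_+)\to QS^0$ at $1$.

On each fiber, the map $F\to Q_1F$ is equivalent to the stabilization map $F_x\to QF_x$. It is therefore $(2m_i+1)$-connected. Our hypothesis says $p\le2r-3$, and $2r-3\le2m_i+1$. By obstruction theory, there is a section $\phi\colon P\to P'$ with
$$
\theta=\phi\circ\upsilon .
$$
It induces a lift $S\to S'\to K_{i+1}$ of $S\to K_i$. This defines $Y_{i+1}$.

\emph{Step 3: the next section.} Let $F_\phi$ be $F$ with basepoints given by $\phi$. The map $Y_{i+1}\to N$ is a cobase change of $P\cup_SS'\to P'$. Hence the unreduced fiberwise suspension of $Y_{i+1}$ is
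$$
N\cup_{Y_{i+1}}N\;\simeq\;f_!(S^\xi\wedge F_\phi).
$$
Its fibers are $(r+m_i)$-connected. The fibers of $Y_{i+1}\to N$ are simply connected, because those of $K_{i+1}\to N$ are and $r\ge3$. So they are $k$-connected, where $k=r+m_i-1=m_{i+1}+1$.

One pole of the suspension is the base section. Under \eqref{umkehr}, the other pole corresponds to the image of $\theta$ in $\Sigma^\infty F_\phi$. This image is null, because $\theta$ factors through $\phi$. Thus the two poles are stably homotopic as sections.

As in \cite{KW}, this produces a section of $Y_{i+1}$. Indeed, a $k$-connected space $A$ maps to the space of paths between the poles in $Q(\Sigma A)$ by a $(2k+1)$-connected map. Since $n\le3r-3\le2k+1$, the stable homotopy lifts to a section $s_{i+1}$. The map $Y_{i+1}\to Y_i$ factors as $Y_{i+1}\to N\xrightarrow{s_i}Y_i$, so $s_{i+1}$ lifts $s_i$. This completes the induction.

\emph{Step 4: the complement.} Let $C$ be the homotopy limit of the tower. Since $r\ge3$, the $m_i$ tend to infinity. The connectivities of both maps in $P\cup_SC\to Y_i\to N$ therefore tend to infinity, and $P\cup_SC\simeq N$.

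The collapse of this decomposition is $c$, because $Y_1\to T$ factors through $c$. So $[N]$ induces a fundamental class of $(P,S)$. The map $C\to N$ is $2$-connected, so every local system on $C$ comes from $N$. The five lemma then gives duality for $(C,S)$, as in \cite[Th.~2.1]{Wall}. Finally, $\pi_1(C)$ is finitely presented. By Mayer--Vietoris, $C_*(\tilde C;\Z)$ is equivalent to a finite complex of finitely generated projective modules. Hence $C$ is finitely dominated \cite{Wall2}.
\end{proof}

\begin{cor}\label{three}
If $d=3$ and $\mu_M=0$, then the diagonal of $M$ admits a Poincar\'e embedding.
\end{cor}

\begin{proof}
Take $f=\Delta$, so that $(p,n)=(3,6)$. The stable collapse is defined over $N$. It gives a stable section $c$ of $T$ of degree one. The natural maps $T_x\to\hat M^\xi$ carry this section to the equivariant collapse of \S2, and they are isomorphisms on $H_3(-;\Z)$.

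For a $2$-connected space $A$, the pair $(QA,A)$ is $5$-connected. The Hopf invariant identifies $\pi_6(QA,A)$ with $H_6(D_2A;\Z)$ \cite{Milgram}, and this group depends only on $H_3(A;\Z)$. So there is a single obstruction to destabilizing $c$, namely
$$
\tilde H(c)\in H^6(N;\pi_6(QT_x,T_x))=Q_3\oplus\tilde Q_3(\pi).
$$
By hypothesis it lies in $Q_3$. This summand is the image of $\pi_6(QS^3,S^3)=\Z/2$, where $S^3\to T_x$ is a bottom cell.

The quaternionic Hopf map has Hopf invariant one, so $\pi_6(QS^3)\to\pi_6(QS^3,S^3)$ is onto. We can therefore remove the obstruction by altering $c$ on the $6$-cells of $N$, using a class in $H^6(N;\pi_6QT_x)$ which comes from $\pi_6(QS^3)$. This class has finite order, so the degree is unchanged. Now apply \ref{embed}.
\end{proof}

\section{Proofs of Theorems \ref{A}, \ref{B} and \ref{C}}

\begin{proof}[Proof of Theorem \ref{B}]
Part (a) follows from \ref{known}(a) and \ref{three}. If $\tilde r(M)=0$, then by \ref{known}(b) the class $\mu_M$ lies in the sum of the summands of order two. These belong to real classes, and the classes occurring in $\mu_M$ are those occurring in $m_M$. Part (b) now follows from \ref{frob}.
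\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
For finite $\pi$, finitely generated projective $\Z\pi$-modules become free over $\mathbb Q\pi$ \cite{Swan1}. Hence $\tilde r(M)=0$, and Theorem \ref{B}(b) applies. An element $g$ of finite order which is conjugate to $g^{2^k}$, with $k\ge1$, has odd order. The coefficients are given by \ref{frob} and \ref{trace}. The last statement is \ref{orient}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
(a) Suppose that $[g]$ occurs in $\mu_M$. Its summand has order two and $d$ is even, so $w(g)=-1$. But $g$ is conjugate to a square by Theorem \ref{B}(b), so $w(g)=1$. This contradiction shows that $\mu_M=0$, and the diagonal embeds.

(b) Swan \cite{Swan2} constructed a finite complex $X$ with $\pi_1(X)=\Sigma_3$ and $\tilde X\simeq S^3$. It is an orientable Poincar\'e complex of dimension three \cite[\S4]{Wall}. Put $M=X\times F$, where
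$$
F=\mathbb{CP}^{2k}\quad\text{if } d=4k+3,\qquad F=\mathbb{RP}^2\times\mathbb{CP}^{2k}\quad\text{if } d=4k+5 .
$$
Let $g\in\Sigma_3$ have order three. It is real, and $S=\pi_1(F)$ is a Sylow $2$-subgroup of its centralizer in $\pi$. So $\tilde M/S=\tilde X\times F$, and $g$ acts trivially on the cohomology of this space. By Theorem \ref{C} and Poincar\'e duality, the coefficient of $[g]$ in $\mu_M$ is the parity of
$$
\tfrac12\dim H^*(S^3\times F)=\dim H^*(F).
$$
This number is odd. Hence $\mu_M\ne0$, and the diagonal does not embed.
\end{proof}

The same calculation applies to every Swan complex.

\begin{cor}\label{swan}
Suppose that $d\ge3$ is odd, $\pi$ is finite and $\tilde M\simeq S^d$. The diagonal of $M$ fails to embed if and only if there is a real element $g\ne1$ of odd order for which one of the following holds:
\begin{itemize}
\item the centralizer of $g$ has odd order;
\item $d\equiv3\bmod8$, and the centralizer of $g$ has a generalized quaternion Sylow $2$-subgroup.
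\end{itemize}
\end{cor}

\begin{proof}
If there is no real $g\neq1$ of odd order, then $\mu_M=0$. Otherwise, fix one. Every element of $\pi$ has Lefschetz number zero on $\tilde M$, and so has degree one. The $k$-invariant of $M$ therefore restricts to a generator of $H^{d+1}(\langle g\rangle;\Z)$ which is fixed by inversion. Inversion acts on this group by $(-1)^{(d+1)/2}$, so $d=4k-1$ for some $k$.

For $i<d$ we have $H^i(\tilde M/S)=H^i(BS)$, on which $g$ acts trivially. So the coefficient of $[g]$ is the parity of $\sum_{i<2k}\dim H^i(BS)$. The group $S$ has periodic cohomology, so it is trivial, non-trivial cyclic, or generalized quaternion. The sum is then $1$, $2k$ or $3k$, respectively. Apply Theorem \ref{B}(a).
\end{proof}

\end{document}
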